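\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\sO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\LARGE The pattern of soft selective sweeps under long-range dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} 92D15 (Primary), 60K35, 60J90, 60G55, 92D10 (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Soft selective sweep, genetic hitchhiking, long-range first-passage percolation, Poisson--Dirichlet distribution, Bolthausen--Sznitman coalescent}}

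\begin{abstract}
\noindent
A selective sweep is \emph{soft} if the beneficial allele has several mutational origins. In a well-mixed population, the origins in a sample follow the Ewens sampling formula, and the genealogy at a linked locus is a marked Yule process with immigration. We find the corresponding laws for a population on $\ZZ^d$ whose dispersal kernel decays like $|x|^{-\alpha}$, $d<\alpha<2d$. As the mutation rate tends to zero, the genealogy converges to an explicit marked cascade. Its lines merge as in the Bolthausen--Sznitman coalescent, but only at the fractions $1,\frac12,\frac14,\dots$ of the duration of the sweep. The origins in a local sample follow the Poisson--Dirichlet law $PD((d/\alpha)^k,0)$, where the integer $k$ is set by the logarithmic sampling distance. Hence the sweep stays soft in regions far smaller than the distance between successful mutations, which is not so for $\alpha>2d$. The expected heterozygosity at a linked neutral locus converges to an explicit staircase function of the logarithmic distance.
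\end{abstract}

\section{Introduction}
A beneficial allele that spreads through a population carries linked neutral variants with it \citep{MSH}. The trace left in sequence data depends on the number of independent mutations to which the sampled copies go back, and on the genealogy within each mutational family. Both are understood in a well-mixed population. The origins follow the Ewens sampling formula \citep{PH}. Building on \citet{SD} and \citet{EPW}, \citet{HP} proved that the genealogy at a linked locus is close to a Yule process with immigration, marked by recombination.

The standard examples of soft sweeps, such as drug resistance in malaria and lactase persistence in humans, come from populations with a wide geographic range. \citet{RC} modelled this situation by waves that start from random origins and tessellate the range. Hitchhiking in a travelling wave was analysed by \citet{BEKV} and \citet{Min}. Many organisms, however, make occasional very long jumps, and then an allele does not advance as a front. \citet{HF} described its growth by a heuristic self-consistency equation. \citet{PHH} added recurrent mutation to that model. By simulations and scaling arguments they found that clones consist of cores and of haloes that mingle with each other. To our knowledge, no sampling formula and no limiting genealogy have been obtained for this model.

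Mathematically, the model is long-range first-passage percolation with random sources. \citet{CD} determined its growth regimes. For $d<\alpha<2d$ they showed that distance $r$ is covered in time $(\log r)^{1/\eta+o(1)}$, where $\eta=\log_2(2d/\alpha)$; see \citet{CDK} for a recent inhomogeneous extension. The same exponent governs graph distances in long-range percolation \citep{Bis}, for which the leading order, including a periodic factor, was found by \citet{BL} and \citet{BK}. Such results do not decide which origin reaches a given place. As we will see, the competing arrival times differ only by a fraction of order $1/\log r$.

In this paper we solve the model in the limit of rare mutation, for all $d\ge1$ and all $d<\alpha<2d$. In the plane these are the kernels in the domain of attraction of the isotropic stable laws of index between $0$ and $2$. Theorem \ref{T1} gives the joint limit of the mutational origins, the coalescence times and the partition at a linked neutral locus, for samples that may be spread over several spatial scales. The limit differs from both classical pictures. A local sample of size $n$ contains a number of origins that grows like a power of $n$, compared to $\log n$ under panmixia and to a single origin inside a cell of a tessellation. Its genealogy has simultaneous multiple mergers at deterministic times.

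The proof follows an ancestral line through a sequence of long jumps. The binary hierarchy of such jumps is an idea of \citet{Bis}. To turn it into a limit theorem, we prove that the equation of Hallatschek and Fisher is asymptotically exact, and that it forces the logarithm of the clone size to become strictly concave and differentiable. The limit object is related to the cascades of \citet{Ru} and to Neveu's branching process, whose genealogy is the coalescent of \citet{BS}; see \citet{BLG}.

Section \ref{S:model} contains the model and its biological background. In Section \ref{S:results} we state the results on the growth of a clone and on the genealogy, and we derive the sampling formula and the heterozygosity. The remaining proofs are given in Sections \ref{S:growth}, \ref{S:key} and \ref{S:T1}.

\section{The model}\label{S:model}
We define the spread of the allele in Section \ref{sub:forward} and the genealogies at the two loci in Section \ref{sub:gen}. The assumptions are discussed in Section \ref{sub:bio}.

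\subsection{Time-forward process}\label{sub:forward}
There is a deme at every site of $\ZZ^d$, and all demes are wild-type at time $0$. A wild-type deme adapts by a new mutation at rate $u$. An adapted deme $y$ colonises a wild-type deme $x$ at rate $J(x-y)$. Adapted demes do not change any more. We assume $J(0)=0$, $J(x)=J(-x)>0$ for $x\neq0$, and
$$ J(x)\sim|x|^{-\alpha}\qquad\text{as }|x|\to\infty, $$
where $|\cdot|$ is the Euclidean norm. Except in Proposition \ref{P:light} and its proof, $d<\alpha<2d$. We set
$$ \gamma:=\frac d\alpha\in(\tfrac12,1),\qquad \eta:=\log_2(2\gamma)\in(0,1),\qquad \Lambda:=\sum_xJ(x),\qquad \kappa:=v_d\,\Gamma(1-\gamma), $$
where $v_d$ is the volume of the unit ball.

We use the usual construction by passage times. Every edge $\{x,y\}$ of the complete graph on $\ZZ^d$ has an exponential time $\omega_{xy}$ with rate $J(x-y)$, and every site $y$ has an exponential time $E_y$ with rate $u$. All these variables are independent. Paths are finite and self-avoiding. A path $\pi$ has $|\pi|$ edges, and its time $T(\pi)$ is the sum of its edge times. The minimal time of a path from $x$ to $y$ is $T(x,y)$, and the minimising path is the \emph{geodesic}. Deme $x$ adapts at time
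\begin{equation}\label{eq:A}
A(x):=\min_y\big(E_y+T(y,x)\big).
\end{equation}
A clone that starts in $x$ and meets no competitor occupies $B_x(t):=\{y:T(x,y)\le t\}$ at age $t$. These sets are finite, so the minima above are attained, and the minimisers are almost surely unique. Put
$$ V(t):=|B_0(t)|,\qquad M(t):=\EE[V(t)],\qquad F(t):=(M*M)(t)=\int_0^tM(s)M(t-s)\,ds. $$

\subsection{Genealogies}\label{sub:gen}
The minimiser $y$ in \eqref{eq:A} is the \emph{origin} of $x$, and the geodesic from $y$ to $x$ is the \emph{ancestral line} of $x$. Its edges are the colonisations that brought the allele to $x$. The ancestral lines form a forest with one tree for each successful mutation. For a sample of demes $x_1,\dots,x_n$, let $\widetilde\Xi$ be the partition of $\{1,\dots,n\}$ by origin. If $i\sim_{\widetilde\Xi}j$, let $S_{ij}$ be the adaptation time of the last deme common to both lines. Otherwise put $S_{ij}:=-\infty$.

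Every deme also carries an allele at a linked neutral locus. A deme that adapts by mutation keeps its neutral allele. A colonised deme receives the neutral allele of the coloniser with probability $1-p$. With probability $p$, the beneficial allele recombines onto the resident background, and the deme keeps its neutral allele. Accordingly, we mark the edges of the forest independently with probability $p$. Identity by descent at the neutral locus is the partition $\Xi$ given by
$$ i\sim_\Xi j\iff x_i\text{ and }x_j\text{ are joined in the forest by a path without marks}. $$

\subsection{Biological context}\label{sub:bio}
At the selected locus this is the model of \citet{PHH}, on an infinite range. It describes populations in which a sweep within a deme is fast compared to migration. The rates $u$ and $J$ count only those mutants and migrants that escape loss by drift. All origins are selectively equivalent. They therefore mix only slowly once they have met, and we assume that the sample is taken before this mixing matters.

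Each colonisation stands for a local sweep, and $p$ for the chance that a neutral line escapes from it. Treating demes as monomorphic at the neutral locus is an idealisation suited to tight linkage. This is the relevant regime, since a line passes through many local sweeps and $p$ must be small for hitchhiking to be visible.

\section{Results}\label{S:results}
Section \ref{sub:times} provides the scales of time and space. They are used in Section \ref{sub:cascade} to describe the genealogy.

\subsection{Growth of a clone}\label{sub:times}
\begin{proposition}\label{P1}
There is a positive, increasing, strictly concave and continuously differentiable function $\varphi$ on $(0,\infty)$ with $\varphi(2t)=2\gamma\varphi(t)$ such that, as $t\to\infty$,
\begin{enumerate}
\item $\log M(t)=\varphi(t)+\sO(\log t)$;
\item $V(t)/M(t)\to1$ in $L^1$, and
\begin{equation}\label{eq:HF} M(t)\sim\kappa F(t)^\gamma; \end{equation}
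\item $M(t+a/\varphi'(t))/M(t)\to e^a$ uniformly on compacta in $a$, and $\int_0^tM(s)ds\sim M(t)/\varphi'(t)$.
\end{enumerate}
\end{proposition}

Define the duration $t_u$ of the sweep, its fluctuation scale $\tau_u$ and the length $\ell_u$ by
$$ u\int_0^{t_u}M(s)\,ds=1,\qquad \tau_u:=\frac1{\varphi'(t_u)},\qquad \ell_u:=(u\tau_u)^{-1/d}. $$
By Proposition \ref{P1}, as $u\to0$,
$$ t_u\asymp\big(\log\tfrac1u\big)^{1/\eta},\qquad \tau_u\asymp t_u^{1-\eta},\qquad \ell_u^d\sim M(t_u)=u^{-1+o(1)}. $$
Finally, let $N_u$ be a median of the number of edges in the ancestral line of a deme.

\begin{remark}\mbox{}
\begin{enumerate}
\item Up to the constant, \eqref{eq:HF} is the approximate equation (4) of \citet{HF}.
\item The size of a Yule process retains a random factor from its early history. By part 2, a spatial clone has no such factor.
\item Proposition \ref{P1} is proved in Section \ref{S:growth}.
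\end{enumerate}
\end{remark}

\subsection{The cascade approximation}\label{sub:cascade}
Set $e_k:=(2\gamma)^{-k}$. We fix $n$ and let the sampled demes depend on $u$ in such a way that, as $u\to0$,
\begin{equation}\label{eq:sample}
\frac{x_i}{\ell_u}\to\xi_i\in\RR^d,\qquad
\frac{\log|x_i-x_j|}{\log\ell_u}\to a_{ij}\in(0,1]\setminus\{e_1,e_2,\dots\}\quad(i\ne j).
\end{equation}
For $k\geq 1$, let $\cQ_k$ be the partition in which $i\neq j$ share a block iff $a_{ij}<e_k$. This is well defined, since $a_{ij}\le a_{il}\vee a_{lj}$ for distinct $i,j,l$. Let $\cQ_0$ have a single block, and fix $K\ge1$ such that $\cQ_K$ consists of singletons.

Let $\varpi$ be the measure on $(0,\infty)$ with $\varpi[v,\infty)=v^{-\gamma}/\Gamma(1-\gamma)$. A \emph{$\gamma$-merger} of finitely many blocks is the following operation. Take a Poisson process $(w_m)$ with intensity $\varpi$. Let every block independently choose an index $m$ with probability $w_m/\sum_lw_l$, and merge the blocks that made the same choice. The ranked probabilities have the Poisson--Dirichlet law $PD(\gamma,0)$, and this remains true if $\varpi$ is multiplied by a constant \citep{PY}.

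We define successively coarser partitions $\Pi_K,\dots,\Pi_0$ of $\{1,\dots,n\}$, using independent randomness in each step.
\begin{itemize}
\item $\Pi_K$ consists of singletons.
\item For $k=K-1,\dots,1$, the partition $\Pi_k$ arises from $\Pi_{k+1}$ by independent $\gamma$-mergers, one inside each block of $\cQ_k$.
\item Let $(\zeta_m,s_m)$ be a Poisson process of unit intensity on $\RR^d\times[0,\infty)$. The members of a block of $\Pi_1$ have a common position $\xi$. Each block independently chooses the origin $m$ with probability
\begin{equation}\label{eq:q}
q_m(\xi):=\frac{e^{-s_m/\gamma}|\xi-\zeta_m|^{-\alpha}}{\sum_le^{-s_l/\gamma}|\xi-\zeta_l|^{-\alpha}}.
\end{equation}
Merging the blocks with the same choice gives $\Pi_0$.
\end{itemize}
These partitions define a forest. It has $n$ leaves at depth $0$ and, for $k<K$, one node at depth $2^{-k}$ for each block of $\Pi_k$. Leaves $i\ne j$ coalesce at depth
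$$ R_{ij}:=\min\{2^{-k}:i\sim_{\Pi_k}j\},\qquad\min\emptyset:=\infty. $$
Mark the forest at rate $\rho$ per unit of length. Let $\Upsilon$ be the partition in which two leaves share a block iff they are joined by a path without marks.

\begin{theorem}\label{T1}
Let $d\geq 1$, $d<\alpha<2d$ and $u\to0$.
\begin{enumerate}
\item For all $a\in\RR$, $\PP[A(0)>t_u+a\tau_u]\to\exp(-e^a)$. Moreover, $N_u\asymp t_u$.
\item Assume \eqref{eq:sample} and $pN_u\to\rho\in[0,\infty)$. Then
$$ \Big(\big(1-S_{ij}/t_u\big)_{i\neq j},\ \widetilde\Xi,\ \Xi\Big)\ \Longrightarrow\ \big((R_{ij})_{i\ne j},\ \Pi_0,\ \Upsilon\big). $$
In particular, $d_{TV}(\widetilde\Xi,\Pi_0)\to0$ and $d_{TV}(\Xi,\Upsilon)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item Here is the picture behind the theorem. The origin of $x$ lies at a distance of order $\ell_u$. Almost all of this distance is covered by one jump near time $t_u/2$, which lands at distance $\ell_u^{e_1+o(1)}$ from $x$. Almost all of the rest is covered by one jump near time $3t_u/4$, and so on. A deme $z$ that adapts at time $s$ competes for $x$ with the weight $|z-x|^{-\alpha}F(t_u-s)$. By \eqref{eq:HF}, a competitor of weight $w$ founds competitors on the next scale whose weights form a Poisson process with intensity $w\varpi$.
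\item A $\gamma$-merger is the transition of the Bolthausen--Sznitman coalescent over the time $\log(1/\gamma)$. So this coalescent is read in discrete steps, and in each step it acts within the geographic clusters of the corresponding scale.
\item Formula \eqref{eq:q} replaces the tessellation of short-range models. It describes the cores and haloes of \citet{PHH}: the local frequency $q_m(\xi)$ tends to $1$ at $\zeta_m$, and far away it has the order $|\xi-\zeta_m|^{-\alpha}$. At any given position, all clones have positive frequency.
\item We prove no rate of convergence, and the approach to the limit should be expected to be slow. The borderline distances $a_{ij}=e_k$, $k\ge1$, are not covered.
\item Theorem \ref{T1} is proved in Section \ref{S:T1}, using the lemmata of Section \ref{S:key}.
\end{enumerate}
\end{remark}

\subsection{Application: Sampling formula and expected heterozygosity}
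A sample is \emph{local of order $k\ge1$} if \eqref{eq:sample} holds with $\xi_1=\dots=\xi_n$ and $e_k<a_{ij}\le e_{k-1}$ for all $i\ne j$. Suppose that the neutral alleles are initially independent and identically distributed, and that two of them differ with probability $H_0>0$. Let $H$ be the probability that the neutral alleles in $x_1$ and $x_2$ differ after the sweep.

\begin{proposition}\label{P2}
Consider a local sample of order $k$, and let $u\to0$ and $pN_u\to\rho$.
\begin{enumerate}
\item For every partition $\pi$ of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_m$,
\begin{equation}\label{eq:sampling}
\PP[\widetilde\Xi=\pi]\to\frac{(m-1)!}{(n-1)!}\,\gamma^{k(m-1)}\prod_{i=1}^m\prod_{j=1}^{n_i-1}(j-\gamma^k).
\end{equation}
\item The heterozygosity satisfies
\begin{equation}\label{eq:het}
\frac H{H_0}\to1-(1-\gamma)\sum_{j=0}^{k-1}\gamma^{k-1-j}\exp\big(-2^{1-j}\rho\big).
\end{equation}
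\end{enumerate}
\end{proposition}

For lighter tails there are no intermediate steps.

\begin{proposition}\label{P:light}
Let $\alpha>2d$, $\beta:=(\alpha-2d)\wedge1$ and $\ell:=u^{-1/(d+\beta)}$. Assume that $\log|x_1-x_2|/\log\ell\to a$ as $u\to0$. The probability that $x_1$ and $x_2$ have different origins tends to $0$ if $a<1$, and to $1$ if $a>1$.
\end{proposition}

\begin{remark}\mbox{}
\begin{enumerate}
\item The mutation rate enters \eqref{eq:sampling} only through the integer $k$. Two demes have different origins with limiting probability $(d/\alpha)^k$. The mean number of origins tends to $\Gamma(n+\gamma^k)/(\Gamma(1+\gamma^k)\Gamma(n))$, which grows like $n^{\gamma^k}$. A soft sweep in a local sample is therefore no evidence for a large local supply of mutations.
\item For example, let $d=2$ and $\alpha=3$. At distance $\ell_u^a$, the probability of different origins tends to $2/3$ for $3/4<a<1$, to $4/9$ for $9/16<a<3/4$, and so on.
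\item Proposition \ref{P:light} is a short consequence of \citet{CD}; see Section \ref{sub:light}. We do not treat $\alpha=2d$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Proposition \ref{P2}]
We can take $K=k$, and each of $\cQ_0,\dots,\cQ_{k-1}$ has one block. For fixed $\xi$, the numbers
\begin{equation}\label{eq:w0}
\kappa^{-1/\gamma}e^{-s_m/\gamma}|\xi-\zeta_m|^{-\alpha}
\end{equation}
form a Poisson process, and the mean number of them above $v$ is $\int_0^\infty v_d\kappa^{-1}e^{-s}v^{-\gamma}ds=\varpi[v,\infty)$. (This mapping is familiar from wireless networks; see \citealp{KB}.) So the last step is also a $\gamma$-merger, and $\Pi_0$ results from $k$ independent $\gamma$-mergers. Merging the blocks of a $PD(\gamma_1,0)$ partition according to an independent $PD(\gamma_2,0)$ partition gives a $PD(\gamma_1\gamma_2,0)$ partition \citep{BS,Pit}, and \eqref{eq:sampling} is the sampling formula of $PD(\gamma^k,0)$.

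Two blocks merge in a $\gamma$-merger with probability $1-\gamma$. Hence $R_{12}=2^{-j}$ with probability $(1-\gamma)\gamma^{k-1-j}$, for $0\le j<k$. In this case the connecting path has length $2^{1-j}$. Since $H/H_0=\PP[1\not\sim_\Xi2]$, we obtain \eqref{eq:het}.
\end{proof}

\section{Proof of Proposition \ref{P1} (Growth of a clone)}\label{S:growth}
Positive constants $c,C$ may change from line to line. A quantity is \emph{tiny} if it is at most $e^{-ct^\eta}$ for large $t$, and $a\ll b$ means that $a/b$ is tiny. We write $m:=\log M$ and $D(x,r):=\{y\in\ZZ^d:|y-x|\le r\}$, and we use the probability measure
$$ \nu_t(ds):=\frac{M(s)M(t-s)}{F(t)}\,ds\qquad\text{on }[0,t]. $$

For finite $S$, the union $B_S(t)$ of the sets $B_x(t)$, $x\in S$, is a Markov chain. In state $S$ it adds $z\notin S$ at rate $\sum_{x\in S}J(x-z)$. Its size is dominated by a Yule process of rate $\Lambda$, and
\begin{equation}\label{eq:lip} 0\le m(t+s)-m(t)\le\Lambda s. \end{equation}
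The mean number of paths from $0$ with $j$ edges and time at most $t$ is at most $(\Lambda t)^j/j!$. Let $C_0:=e\Lambda+1$, and let $\chi_t(x)$ be the probability that some path from $0$ to $x$ has time at most $t$ and more than $C_0t$ edges. Then
\begin{equation}\label{eq:chi} \sum_x\chi_t(x)\le e^{-t}. \end{equation}
Comparison with integrals gives, as $v\to\infty$,
\begin{equation}\label{eq:sum}
\sum_x\big(1-e^{-vJ(x)}\big)\sim\kappa v^\gamma,\qquad\sum_x\big(1\wedge v|x|^{-\alpha}\big)\asymp v^\gamma.
\end{equation}

We will often cut a path at an edge $e$ and write it as $\pi_1e\pi_2$. If its time is at most $t$ and $i=\lceil T(\pi_1)\rceil$, then $T(\pi_1)\le i$, $\omega_e\le t$ and $T(\pi_2)\le t+1-i$. These monotone events occur on disjoint sets of edges. By the inequality of \citet{vdBK}, the probability of such a disjoint occurrence is at most the product of the probabilities. Summing over $i$ and the endpoints of $e$, we get for $t\ge1$
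\begin{equation}\label{eq:BK}
\begin{aligned}
&\PP[\text{some path from $0$ to $x$ has time $\le t$ and an edge of length $\ge R$}]\\
&\qquad\le CtR^{-\alpha}\sum_{0\le i\le t+1}M(i)M(t+1-i)\le CtR^{-\alpha}F(t).
\end{aligned}
\end{equation}

We first prove \eqref{eq:HF} up to powers of $t$. The martingale in the next proof is in the spirit of \citet{Al}.

\begin{lemma}\label{l:mom}
For every integer $j\ge1$, $\EE[V(t)^j]\le C_j(1+t)^{j-1}M(t)^j$. In particular, $\PP[V(t)\ge M(t)/2]\ge c/(1+t)$.
\end{lemma}
\begin{proof}
Let $f(S,s):=\EE|B_S(s)|$, and let $\mathcal G$ be the generator of the chain. Then $\mathcal Gf=\partial_sf\le\Lambda f$ and $0\le f(S\cup\{z\},s)-f(S,s)\le M(s)$. Hence
$$ Y_s:=1+f(B_0(s),t-s)/M(t),\qquad0\le s\le t, $$
is a martingale with $Y_0=2$ and $Y_t=1+V(t)/M(t)$. Its possible jumps lie in $[0,1]$, and their sum, weighted with the jump rates, is at most $\Lambda Y_s$. Dynkin's formula and a second order Taylor expansion give
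$$ \EE[Y_s^j]\le2^j+C_j\int_0^s\EE[Y_v^{j-1}]\,dv. $$
All terms are integrable by comparison with the Yule process. Induction on $j$ gives the first claim, and the Paley--Zygmund inequality gives the second.
\end{proof}

\begin{lemma}\label{l:rough}
For $t\ge2$, $m(t)=\gamma\log F(t)+\sO(\log t)$.
\end{lemma}
\begin{proof}
A path from $0$ to $x$ with at most $C_0t$ edges has an edge of length at least $|x|/(C_0t)$. So \eqref{eq:chi}--\eqref{eq:BK} give $M(t)\le t^CF(t)^\gamma$.

For the converse, let $S$ and $S'$ be independent copies of $B_0(s)$ and $B_0(t-s)$. By the Markov property at time $s$ and the symmetry of $T$, $\PP[T(0,x)\le t+1]$ is the probability that an independent clone started in $x$ hits $S$ by age $t-s+1$. Considering its last unit of time and using Jensen's inequality, we find
$$ \PP[T(0,x)\le t+1]\ge\EE\Big[1-e^{-\sum_{a\in S,b\in S'}J(x+b-a)}\Big]
\ge\EE\Big[\frac1{|S||S'|}\sum_{a\in S,b\in S'}\big(1-e^{-|S||S'|J(x+b-a)}\big)\Big]. $$
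Sum over $x$. By \eqref{eq:sum} and Lemma \ref{l:mom},
$$ M(t+1)\ge c\,\EE[|S|^\gamma]\,\EE[|S'|^\gamma]\ge ct^{-2}\big(M(s)M(t-s)\big)^\gamma. $$
It remains to maximise over $s$ and to use \eqref{eq:lip}.
\end{proof}

The \emph{defect} of a function $g:\RR\to[0,\infty)$ is the smallest $\delta\in[0,\infty]$ such that
$$ g(t)g(t+a+b)\le e^\delta g(t+a)g(t+b)\qquad\text{for all }t\in\RR,\ a,b\ge0. $$
Log-concave functions have defect $0$. The next lemma is a quantitative form of the classical proof that this class is closed under convolution \citep{Ka}.

\begin{lemma}\label{l:defect}
Let $g$ be measurable, locally bounded and zero on $(-\infty,0)$. The defect of $g*g$ is at most the defect of $g$.
\end{lemma}
\begin{proof}
Let $G=g*g$, and let $g$ have defect $\delta<\infty$. For $x\le x'$, $y\le y'$ and $s<s'$ put
\begin{align*}
X_1&=g(x-s)g(x'-s'),&X_2&=g(x-s')g(x'-s),\\
Y_1&=g(s-y)g(s'-y'),&Y_2&=g(s-y')g(s'-y).
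\end{align*}
Both $e^\delta X_1-X_2$ and $e^\delta Y_1-Y_2$ are nonnegative. Multiplying them shows that $X_1Y_2+X_2Y_1\le e^\delta(X_1Y_1+X_2Y_2)$. Integration over $s<s'$ gives $G(x-y')G(x'-y)\le e^\delta G(x-y)G(x'-y')$.
\end{proof}

\begin{lemma}\label{l:phi}
The limit $\varphi(t):=\lim_k(2\gamma)^{-k}m(2^kt)$ exists, is concave, and satisfies $\varphi(2t)=2\gamma\varphi(t)$ and $|m(t)-\varphi(t)|\le C\log(2+t)$. Moreover, $\varphi(t)\asymp t^\eta$, and the one-sided derivatives satisfy $\varphi'_\pm(t)\asymp t^{\eta-1}$.
\end{lemma}
\begin{proof}
For $R\ge2$, let $\delta(R)<\infty$ be the defect of $M1_{[0,R]}$. If $t\ge2$ and $t+a+b\le R$, Lemmata \ref{l:rough} and \ref{l:defect} give
$$ m(t)+m(t+a+b)-m(t+a)-m(t+b)\le\gamma\delta(R)+C\log R. $$
By \eqref{eq:lip}, this extends to $0\le t<2$ with a larger $C$. Hence $\delta(R)\le C\log R/(1-\gamma)$. In particular,
$$ m(s)+m(2t-s)\le2m(t)+C\log t\qquad(0\le s\le2t,\ t\ge2). $$
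Together with \eqref{eq:lip}, this gives $\log F(2t)=2m(t)+\sO(\log t)$, and so $m(2t)=2\gamma m(t)+\sO(\log t)$. Summing the errors proves the existence of $\varphi$ and the bound on $m-\varphi$. The limit is nondecreasing and midpoint concave, hence concave.

For the kernel $\|x\|_1^{-\alpha}$, \citet{CD} proved that $\log T(0,x)/\log\log|x|\to1/\eta$ in probability. Since $J$ is comparable to this kernel, $M$ grows faster than any power. Thus $\varphi\not\equiv0$. The last two claims follow from scaling and concavity.
\end{proof}

Put $L(t):=e^{\varphi(t)/d}$. Uniformly in $1\le s\le t$ and $t\ge 2$,
\begin{equation}\label{eq:L}
M(s)=t^{\sO(1)}L(s)^d,\qquad F(s)=t^{\sO(1)}L(s)^\alpha=t^{\sO(1)}e^{2\varphi(s/2)}.
\end{equation}
Call $\eps\in(0,\frac12)$ \emph{admissible} if, for some $c>0$ and all $t$,
$$ \varphi(\eps t)+\varphi((1-\eps)t)\le2\varphi(t/2)-ct^\eta. $$
Since $2\varphi(t/2)=\varphi(t)/\gamma$, all small $\eps$ are admissible. For admissible $\eps$, concavity shows that the $\nu_t$-mass outside $[\eps t,(1-\eps)t]$ is tiny.

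Let $T^r(z,a)$ be the minimal time of a path from $z$ to $a$ inside $D(z,r)$, and let $V_z^r(s):=|\{a:T^r(z,a)\le s\}|$. For $|z-x|>2r$ define
$$ \widehat T(z,x):=\min_{a\in D(z,r),\,b\in D(x,r)}\big(T^r(z,a)+\omega_{ab}+T^r(x,b)\big). $$
Given the edges inside the two balls, the probability of $\widehat T(z,x)>t$ is
\begin{equation}\label{eq:two}
\exp\Big(-\sum_{a,b}J(a-b)\big(t-T^r(z,a)-T^r(x,b)\big)^+\Big)=\exp\big(-J^*\,(V^r_z*V^r_x)(t)\big),
\end{equation}
where $J^*$ lies between the smallest and the largest $J(a-b)$. So $J^*\sim|z-x|^{-\alpha}$ if $r=o(|z-x|)$.

A path from $z$ to $x$ is \emph{$(\eps,r,t)$-regular} if it has the form $\pi_1e\pi_2$ with $\pi_1\subset D(z,r)$, $\pi_2\subset D(x,r)$ and $T(\pi_1),T(\pi_2)\ge\eps t$. Let $V^{>r}(s)$ be the number of endpoints of paths from $0$ that have time at most $s$ and leave $D(0,r)$. Note that $0\le V-V_0^r\le V^{>r}$.

\begin{lemma}\label{l:jump}
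Let $\eps$ be admissible and $r=r(t)\gg L((1-\eps)t)$. For large $t$ and all $x\ne0$:
\begin{enumerate}
\item $\EE[V^{>r}(s)]\ll M(s)$, uniformly in $0\le s\le(1-\eps)t+1$.
\item The probability that some path from $0$ to $x$ has time at most $t$ and is not $(\eps,r,t)$-regular is at most $e^{-ct^\eta}|x|^{-\alpha}F(t)+\chi_t(x)$.
\item $\PP[T(0,x)\le t]\le C|x|^{-\alpha}F(t)+\chi_t(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:chi} it suffices to treat paths with at most $C_0t$ edges.

1. We may assume $s\ge1$. A path to $a$ that leaves $D(0,r)$ has an edge of length at least $(r\vee|a|)/(C_0t)$. By \eqref{eq:BK} and \eqref{eq:L}, the mean number of such $a$ is at most
$$ t^CF(s)r^{d-\alpha}\le t^CM(s)\big(L(s)/r\big)^{\alpha-d}\ll M(s). $$

2. Cut the path at a longest edge, and use the first bound in \eqref{eq:BK} with $R=|x|/(C_0t)$. Paths with $T(\pi_1)<\eps t$ contribute only terms with $i\le\eps t+1$. Their sum is $\ll F(t)$ by admissibility. The case $T(\pi_2)<\eps t$ is symmetric. In all other cases, both pieces have time at most $(1-\eps)t$. If $\pi_1$ leaves $D(0,r)$, the factor $M(i)$ can be replaced by $\EE[V^{>r}(i)]\ll M(i)$. The case that $\pi_2$ leaves $D(x,r)$ is symmetric.

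3. Take $r=L((1-\eps/2)t)$. If $|x|\le4r$, then $|x|^{-\alpha}F(t)\ge1$. Otherwise combine part 2 with \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Part 1 is contained in Lemma \ref{l:phi}.

\smallskip\noindent\emph{Proof of part 2.}
Fix an admissible $\eps$. Put $r=L((1-\eps/2)t)$, $I=[\eps t,(1-\eps)t]$ and $W=V/M$. Let $\widehat V\le V(t)$ be the number of $x$ with $|x|>tr$ and $\widehat T(0,x)\le t$. Since $(tr)^d\ll M(t)$, Lemma \ref{l:jump}.2 and \eqref{eq:sum} give $\EE[\widehat V]\sim M(t)$.

Let $\mathcal E$ be generated by the edges inside $D(0,r)$, and let $\widetilde V$ be an independent copy of $V^r_0$. By \eqref{eq:two} and \eqref{eq:sum},
\begin{equation}\label{eq:cond}
\EE[\widehat V\mid\mathcal E]=(\kappa+o(1))\,\EE\big[(V_0^r*\widetilde V)(t)^\gamma\mid\mathcal E\big]+\sO((tr)^d),
\end{equation}
with deterministic bounds on both errors. Set
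$$ G(t):=\kappa\,\EE\Big[\Big(\int_IM(s)\widetilde V(t-s)\,ds\Big)^\gamma\Big]\le t^CM(t). $$
Take expectations in \eqref{eq:cond} and apply Jensen's inequality to $V_0^r$. The integral over the complement of $I$ contributes at most $\kappa(F(t)\nu_t(I^c))^\gamma\ll M(t)$. Therefore
\begin{equation}\label{eq:MG} M(t)\le(1+o(1))G(t). \end{equation}

Given $\mathcal E$, the indicators counted in $\widehat V$ are independent for sites at distance more than $2r$. So $\EE[\operatorname{Var}(\widehat V\mid\mathcal E)]\le Cr^dM(t)\ll M(t)^2$. Moreover, $\sup_IV^{>r}/M$ is tiny outside an event of tiny probability, by Lemma \ref{l:jump}.1 at integer times and \eqref{eq:lip}. Hence \eqref{eq:cond} shows that, outside an event of tiny probability,
\begin{equation}\label{eq:W}
W(t)\ge(1-o(1))\frac{G(t)}{M(t)}\Big(\inf_IW\Big)^\gamma-e^{-ct^\eta}.
\end{equation}
Apply \eqref{eq:MG} and \eqref{eq:W} at the times $\sqrt j$, $j\in\mathbb N$, and interpolate by \eqref{eq:lip}. For some $c_1>0$ and all large $t_0$, with probability at least $1-e^{-c_1t_0^\eta}$,
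\begin{equation}\label{eq:W2}
W(t)\ge(1-o(1))\Big(\inf_{[\eps t/2,(1-\eps)t]}W\Big)^\gamma-e^{-c_1t^\eta}\qquad\text{for all }t\ge t_0.
\end{equation}
Thus $W_\infty:=\liminf_{t\to\infty}W(t)$ satisfies $W_\infty\ge W_\infty^\gamma$ almost surely. So $W_\infty=0$ or $W_\infty\ge1$.

To exclude the value $0$, put $\theta=e^{-c_1t_0^\eta}$. By Lemma \ref{l:phi}, we can divide $[\eps t_0/2,t_0]$ by a bounded number of points such that $M$ grows by a factor of at most $1/(2\theta)$ between neighbours. By Lemma \ref{l:mom} and Harris' inequality, $W\ge\frac12$ at all these points with probability at least $t_0^{-C}$. On this event $W\ge\theta$ on $[\eps t_0/2,t_0]$. For large $t_0$, this event and \eqref{eq:W2} hold together with positive probability. As $\frac12\theta^\gamma-\theta\ge\theta$, induction then gives $W\ge\theta$ on $[t_0,\infty)$. Hence $\PP[W_\infty>0]>0$. The event $\{W_\infty>0\}$ is translation invariant, by \eqref{eq:lip} and $B_z(t-T(0,z))\subset B_0(t)$. By ergodicity it has probability $1$.

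So $W_\infty\ge1$ almost surely, and $\EE|W(t)-1|=2\EE[(1-W(t))^+]\to0$. Now \eqref{eq:W} gives $G(t)\le(1+o(1))M(t)$. Finally, $\widetilde V/M\to1$ in $L^1$ uniformly on $I$, so $G(t)\sim\kappa F(t)^\gamma$. This proves \eqref{eq:HF}.

\smallskip\noindent\emph{The function $m$ is asymptotically concave.}
Let $\delta_R$ be the defect of $M1_{[R,\infty)}$. With \eqref{eq:HF} in place of Lemma \ref{l:rough}, the first argument in the proof of Lemma \ref{l:phi} gives $\delta_0<\infty$. For fixed $R$, the convolution square of $M1_{[R,\infty)}$ is asymptotic to $F$. So Lemma \ref{l:defect} and \eqref{eq:HF} give $\lim_{R'\to\infty}\delta_{R'}\le\gamma\delta_R$. It follows that $\delta_R\to0$.

A chord of $m$ over an interval in $[R,\infty)$ exceeds $m$ by at most $\delta_R$. Indeed, reflect the nearer endpoint at a point where the excess takes its maximum $X$; this gives $X\le X/2+\delta_R/2$. Let $h$ be the least concave majorant of $m$ on $[0,\infty)$, that is, the supremum of all chords. Then
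\begin{equation}\label{eq:h}
0\le h-m\le\delta_0,\qquad h(t)-m(t)\to0\quad(t\to\infty).
\end{equation}
For the second claim, fix $R$ and $R'$ with $m(R')>m(R)+1$. Since $m(s)/s\to0$, a chord from $[0,R]$ to a sufficiently distant point passes below $m(R')$. It can thus be replaced by a chord that starts at $R'$.

\smallskip\noindent\emph{Second differences.}
For $f\in\{h,\varphi\}$ and $0\le y\le t$, let $\Delta_f(t,y):=2f(t)-f(t-y)-f(t+y)$. This quantity is convex in $y$, vanishes at $y=0$, and does not decrease when the interval $[t-y,t+y]$ is enlarged. Let $w(t):=\max\{y\le t:\Delta_h(t,y)\le1\}$. Then
\begin{equation}\label{eq:w}
|w(t)-w(t')|\le|t-t'|,\qquad w(t)\ge\frac y{1+\Delta_h(t,y)},\qquad\int_0^te^{-\Delta_h(t,y)}dy\asymp w(t).
\end{equation}
Taking $y=t$ gives $w(t)\ge ct^{1-\eta}$ for $t\ge1$. By \eqref{eq:HF}, \eqref{eq:h} and \eqref{eq:w},
$$ h(2t)=2\gamma h(t)+\gamma\log w(t)+\sO(1)\qquad(t\ge1). $$
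Let $0<y\le t-1$ and $\Delta_j:=\Delta_h(2^jt,2^jy)$. Then $(2\gamma)^{-j}\Delta_j\to\Delta_\varphi(t,y)$ and
\begin{equation}\label{eq:rec}
\Delta_{j+1}=2\gamma\Delta_j+\gamma\log\frac{w(2^jt)^2}{w(2^j(t-y))\,w(2^j(t+y))}+\sO(1).
\end{equation}
By \eqref{eq:w}, $w(2^j(t\pm y))\le(2+\Delta_j)w(2^jt)$. Therefore
$$ \Delta_{j+1}\ge2\gamma\big(\Delta_j-\log(2+\Delta_j)\big)-C. $$
If $\Delta_1$ exceeds a suitable constant, this makes $\Delta_j$ grow geometrically and forces $\Delta_\varphi(t,y)>1$. On the other hand, for $j=0$ we can bound one factor $w(t)$ in \eqref{eq:rec} below by $y/(1+\Delta_0)$. This gives $\Delta_1\ge\gamma\log(y/w(t\pm y))-C$ for either sign. We conclude that
\begin{equation}\label{eq:flat}
\Delta_\varphi(t,y)\le1,\quad0<y\le t-1\qquad\Longrightarrow\qquad w(t\pm y)\ge cy.
\end{equation}

\smallskip\noindent\emph{The function $\varphi$ is strictly concave.}
Suppose that $\varphi$ is affine on $[a,b]$, $0<a<b$. Since $\varphi\asymp t^\eta$, we can take $b$ maximal. Apply \eqref{eq:flat} to the intervals $2^k[a,b]$. This gives $w(2^kb)\ge c2^k$, and hence
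$$ \Delta_\varphi(b,c)=\lim_k(2\gamma)^{-k}\Delta_h(2^kb,2^kc)=0. $$
So $\varphi$ is affine near $b$, a contradiction.

\smallskip\noindent\emph{The function $\varphi$ is differentiable.}
Suppose that $\varphi'_-(b)>\varphi'_+(b)$. Put $t_k=2^kb$ and $Y_k=\gamma^kw(t_k)$. For every $A>0$, scaling and the existence of $\varphi'_+(b)$ give $\Delta_\varphi(t_k+A\gamma^{-k},A\gamma^{-k})\to0$. By \eqref{eq:flat}, $\liminf Y_k\ge cA$. So $Y_k\to\infty$.

Now sum \eqref{eq:rec} with $t=t_k$ and $y=w(t_k)/2$. Here $\Delta_0\le1$, while the kink gives $\Delta_\varphi(t_k,y)\ge cY_k$. Since $w(2^j(t_k\pm y))\ge c\gamma^{-k-j}$, we obtain for large $k$
$$ Y_k\le C+C\sum_{j\ge0}(2\gamma)^{-j}\log Y_{k+j}. $$
As $2^{-k}Y_k\le b\gamma^k\to0$, there are infinitely many $k$ with $Y_{k+j}\le2^jY_k$ for all $j\ge0$. For these $k$ we get $Y_k\le C+C\log Y_k$, a contradiction. A differentiable concave function is continuously differentiable.

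\smallskip\noindent\emph{Proof of part 3.}
By continuity and scaling, $\varphi'(s)\sim\varphi'(t)$ whenever $s\sim t$. Since $h$ is concave and $h-\varphi=\sO(\log t)$, difference quotients over intervals of length $\eps t$ show that $h'_\pm(t)\sim\varphi'(t)$. The first claim now follows from \eqref{eq:h}. The second follows by dominated convergence, because $M(t-s)\le CM(t)e^{-sh'_-(t)}$.
\end{proof}

\section{Key Lemmata}\label{S:key}
By strict concavity and scaling, every $\eps<\frac12$ is admissible. In particular, $s/t\to\frac12$ in probability under $\nu_t$. Let $0<\eps<\frac12$ and $r\gg L((\frac12+\eps)t)$. Proposition \ref{P1} and Lemma \ref{l:jump}.1 give
\begin{equation}\label{eq:L1}
\frac{V^r_z(s)}{M(s)}\to1,\qquad\frac{(V_z^r*V_x^r)(t)}{F(t)}\to1\qquad\text{in }L^1,
\end{equation}
uniformly in $|s-t/2|\le\eps t$ and $|z-x|>2r$. We say that an event holds \emph{with high probability} if its probability tends to $1$.

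Lemma \ref{l:gen} describes one generation of the cascade. Lemma \ref{l:smooth} is an analytic tool for Lemma \ref{l:clock}, which shows that colonisations, and hence recombination marks, are spread evenly in time along a geodesic.

For the first lemma, let $\sigma\to\infty$, and read $\ll$ with $\sigma$ in place of $t$. Fix $\eps\in(0,\frac14)$, and let $z,x,r$ depend on $\sigma$ such that
\begin{equation}\label{eq:setting}
|z-x|^{-\alpha}F(\sigma)\to w\in(0,\infty),\qquad L\big((\tfrac12+\eps)\sigma\big)\ll r\ll L(\sigma).
\end{equation}
For $z'\in D(x,2r)$ put
$$ U(z'):=\min_{a\in D(z,r)}\big(T^r(z,a)+\omega_{az'}\big). $$
We call $z'$ a \emph{founder} if $|U(z')-\sigma/2|\le\eps\sigma$. Its \emph{weight} is $|z'-x|^{-\alpha}F(\sigma-U(z'))$, and its \emph{route} is the minimising path from $z$ to $z'$. Given $b>0$, a founder is \emph{heavy} if its weight is at least $b$, and \emph{light} otherwise.

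\begin{lemma}\label{l:gen}\mbox{}
\begin{enumerate}
\item Given the edges inside $D(z,r)$, the law of the weights of the heavy founders converges, in probability, to that of a Poisson process with intensity $w\varpi$ on $[b,\infty)$.
\item Let $\theta>0$. With high probability, all heavy founders satisfy $|U(z')-\sigma/2|\le\theta\sigma$, and their distances from each other and from $x$ exceed $L(\sigma/2)e^{-\theta\sigma^\eta}$.
\item Let $\theta>0$. With high probability, the routes of any two heavy founders share no vertex $v\in D(z,r)$ with $T^r(z,v)\ge\theta\sigma$. This also holds for founders belonging to two targets $x,\tilde x$ as in \eqref{eq:setting} with $|x-\tilde x|>4r$.
\item Let $A>0$ and $|x'-x|\ll L((\frac12-\eps)\sigma)$. The probability that some light founder $z'$ is joined to $x'$ by a path inside $D(x,2r)$ of time at most $\sigma+A\sigma^{1-\eta}-U(z')$ is at most $C_Awb^{1-\gamma}+o(1)$.
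\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:smooth}
Let $\mu$ be bounded and measurable, and assume $\mu(t)-\int\mu\,d\nu_t\to0$ as $t\to\infty$. Then $\int|\mu(s)-\mu(t)|\,\nu_t(ds)\to0$.
\end{lemma}

For the third lemma, identify a path with its sequence of edge times, and let $N(s)$ be the number of edges it has completed by time $s$. Define the law of a typical geodesic by
$$ P_t[\,\cdot\,]:=\frac1{M(t)}\sum_x\PP[T(0,x)\le t,\ \text{the geodesic from $0$ to $x$ lies in }\cdot\,]. $$

\begin{lemma}\label{l:clock}
There is a function $\mu$ with $0<\liminf\mu\le\limsup\mu<\infty$ at infinity such that
$$ \frac1t\sup_{s\le t}|N(s)-\mu(t)s|\to0\qquad\text{in $P_t$-probability as }t\to\infty. $$
Moreover, $\mu(t')-\mu(t)\to0$ if $t'-t=\sO(t^{1-\eta})$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:gen}]
\emph{Part 1.} Given the edges inside $D(z,r)$, the variables $U(z')$ are independent. Their hazard rate at time $s$ is $(1+o(1))wV_z^r(s)/F(\sigma)$, uniformly in $z'$ and $s$. The integral of this rate over $[0,\sigma]$ tends to $0$ in probability, since $\sigma M(\sigma)\ll F(\sigma)$. For fixed $v>0$, uniformly in $|s-\sigma/2|\le\eps\sigma$, \eqref{eq:HF} gives
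$$ \big|\{z'\in D(x,2r):|z'-x|^{-\alpha}F(\sigma-s)\ge v\}\big|\sim v_dv^{-\gamma}F(\sigma-s)^\gamma\sim\varpi[v,\infty)M(\sigma-s). $$
Let $0<\eps'\le\eps$. The conditional mean number of founders with weight at least $v$ and $|U-\sigma/2|\le\eps'\sigma$ is therefore
$$ (1+o(1))\frac{w\varpi[v,\infty)}{F(\sigma)}\int_{|s-\sigma/2|\le\eps'\sigma}V_z^r(s)M(\sigma-s)\,ds, $$
where $o(1)$ tends to $0$ in probability. By \eqref{eq:L1}, this converges to $w\varpi[v,\infty)$ in probability. The Poisson limit theorem for independent rare events proves part 1. The limit does not depend on $\eps'$, which proves the first claim of part 2.

\emph{Parts 2 and 3.} We may assume $\theta<\frac14$ and consider only heavy founders with $|U-\sigma/2|\le\eps'\sigma$, where $\eps'$ is small compared to $\theta$. Put $s^+=(\frac12+\eps')\sigma$ and $Y=L(\sigma/2)^d$. Write $\lesssim$ for bounds that hold with high probability up to a factor $e^{C\eps'\sigma^\eta}$, with $C$ independent of $\eps'$.

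The founders in question lie in a deterministic set of $\lesssim Y$ sites. The last edge of each route starts in $\{a:T^r(z,a)\le s^+\}$, which also has $\lesssim Y$ sites. An edge between these sets can be used only if its time is at most $\sigma$. This happens with probability $\lesssim Y^{-2}$, independently for different edges. Hence the conditional mean number of founders within distance $R\geq 1$ of $x$ or of another founder is $\lesssim R^d/Y$. This proves part 2.

For part 3, Lemma \ref{l:mom} with large $j$ and a union bound give
$$ \max_{v\in D(z,r)}|B_v(s^+-\theta\sigma)|\lesssim M(s^+-\theta\sigma)\lesssim Ye^{-c\theta\sigma^\eta}. $$
Suppose that two routes leave $D(z,r)$ from $a$ and $a'$ and share a vertex reached at time $\theta\sigma$ or later. Then $a'\in B_v(s^+-\theta\sigma)$, where $v$ is the first vertex on the way to $a$ that is reached at time $\theta\sigma$ or later. So there are $\lesssim Y^2e^{-c\theta\sigma^\eta}$ such pairs $(a,a')$. There are $\lesssim Y^2$ pairs of landing sites, and each pair of edges is used with probability $\lesssim Y^{-4}$. The product tends to $0$. The same count applies to two targets.

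\emph{Part 4.} The edges inside $D(x,2r)$ are independent of the times $U(z')$. If $U(z')=s$ and $z'$ is light, then $|z'-x|>(F(\sigma-s)/b)^{1/\alpha}\gg|x'-x|$. By Proposition \ref{P1}, $F(\sigma-s+A\sigma^{1-\eta})\le C_AF(\sigma-s)$. So Lemma \ref{l:jump}.3 and \eqref{eq:chi} bound the probability by
$$ \frac{C_Aw}{F(\sigma)}\int_{|s-\sigma/2|\le\eps\sigma}M(s)\Big(1+\sum_{y:\,|y|^\alpha>F(\sigma-s)/b}|y|^{-\alpha}F(\sigma-s)\Big)ds. $$
The sum is at most $Cb^{1-\gamma}M(\sigma-s)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:smooth}]
We replace \eqref{eq:HF} by an exact recursion. With $h$ from \eqref{eq:h}, put $g_0:=e^h1_{[0,\infty)}$ and $g_{j+1}:=\kappa(g_j*g_j)^\gamma$. Every $g_j$ is log-concave and asymptotic to $M$. For $j\ge1$, it is continuous and increasing on $[0,\infty)$, vanishes at $0$, and is continuously differentiable on $(0,\infty)$.

Let $\nu^j_t$ be the probability measure with density proportional to $g_j(s)g_j(t-s)$. For fixed $j$, $d_{TV}(\nu^j_t,\nu_t)\to0$. For $j\geq 1$, the functions $\lambda_j:=(\log g_j)'$ are nonincreasing, and $(g_j*g_j)'=g_j'*g_j$ gives
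\begin{equation}\label{eq:lambda} \lambda_{j+1}(t)=\gamma\int\lambda_j\,d\nu^j_t. \end{equation}
Put $\mu_1:=\mu$ and $\mu_{j+1}(t):=\int\mu_j\,d\nu_t^j$. By induction, $\mu_j(t)-\mu(t)\to0$ for every $j$. We claim that, with $C$ independent of $j\ge2$,
\begin{equation}\label{eq:grad}
|\mu_j(t)-\mu_j(t')|\le C(2\gamma)^{-j/2}d_j(t,t'),\qquad d_j(t,t'):=\sqrt{(t'-t)(\lambda_j(t)-\lambda_j(t'))}.
\end{equation}

For $j=2$, let $S$ have law $\nu^1_t$. Differentiating, and using $(g_1*g_1)''=g_1'*g_1'$, we find
$$ \mu_2'(t)=\operatorname{Cov}\big(\mu(S),\lambda_1(t-S)\big),\qquad\lambda_2'(t)=\gamma\operatorname{Cov}\big(\lambda_1(S),\lambda_1(t-S)\big). $$
Let $\EE'$ be the expectation given $S<t/2$. On this event, $X:=\lambda_1(S)-\lambda_1(t/2)$ and $Y:=\lambda_1(t/2)-\lambda_1(t-S)$ are nonnegative and nonincreasing in $S$. So $\EE'[XY]\ge\EE'[X]\EE'[Y]$. By the symmetry of $\nu_t^1$,
$$ -\lambda_2'(t)/\gamma=\EE'[XY]+\tfrac14\big(\EE'[X-Y]\big)^2\ge\tfrac14\big(\EE'[X+Y]\big)^2,\qquad|\mu_2'(t)|\le\|\mu\|_\infty\EE'[X+Y]. $$
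Thus $|\mu_2'|\le C\sqrt{-\lambda_2'}$, and the Cauchy--Schwarz inequality gives \eqref{eq:grad} for $j=2$.

For the induction step let $t<t'$. By log-concavity, the likelihood ratio of $\nu^j_{t'}$ to $\nu^j_t$ is nondecreasing. So there are $S\le S'$ with laws $\nu_t^j$ and $\nu^j_{t'}$. We have $\EE[S'-S]=(t'-t)/2$. The Cauchy--Schwarz inequality and \eqref{eq:lambda} give $\EE[d_j(S,S')]\le(2\gamma)^{-1/2}d_{j+1}(t,t')$. This proves \eqref{eq:grad}.

Finally, if $S$ has law $\nu_t^j$, then monotonicity of $\lambda_j$ and integration by parts give
$$ \EE[d_j(S,t/2)^2]\le\EE\big[(S-t/2)(\lambda_j(t-S)-\lambda_j(S))\big]=1. $$
Hence $\limsup_t\int|\mu(s)-\mu(t/2)|\,\nu_t(ds)\le C(2\gamma)^{-j/2}$ for all $j\ge 2$, and the limit is $0$. By assumption, this also gives $\mu(t)-\mu(t/2)\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:clock}]
The law $P_t$ is invariant under reversal of the path, and $T(\pi)/t\to1$ in $P_t$-probability.

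\smallskip\noindent\emph{Splitting a typical geodesic.} We show that $\pi$ can be cut as $\pi_1e\pi_2$ such that the law of $(\pi_1,\pi_2)$ is within $o(1)$ in total variation of
\begin{equation}\label{eq:mix}
\int Q_t(dt')\int\nu_{t'}(ds)\,P_s\otimes P_{t'-s}.
\end{equation}
Here $Q_t$ is a measure on $[0,t]$ of mass $1+o(1)$ under which $(t-t')/t^{1-\eta}$ is tight.

Take $r=L(3t/4)$. By Lemma \ref{l:jump}.3 and \eqref{eq:HF}, the sites with $J(x)F(t)\notin[1/A,A]$ carry a share of $P_t$ that is small for large $A$. There are $\sO(M(t))$ other sites, so an error of $o(1)$ for each of them is harmless. By Lemma \ref{l:jump}.2 with $\eps=\frac13$, we may replace the geodesic to such a site by the minimiser in $\widehat T(0,x)$.

Condition on the edges inside the two balls, and write $T_{ab}=T^r(0,a)+T^r(x,b)$. The probability that $\widehat T(0,x)\le t$ and that the minimiser uses the edge $\{a,b\}$ is
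$$ J(a-b)\int_0^t1_{\{T_{ab}\le t'\}}\,\Psi(t')\,dt', $$
where $\Psi(t')$ is \eqref{eq:two} at time $t'$. We have $\sup_{t'\le t}|\Psi(t')-e^{-J(x)F(t')}|\to0$ in probability, by monotonicity and by \eqref{eq:L1} at the times $t-a'/\varphi'(t)$, $a'\geq 0$. The sum of $J(x)(t-T_{ab})^+$ over $a,b$ equals $J(x)(V_0^r*V_x^r)(t)$ and is uniformly integrable. So, with total error $o(1)$ in $L^1$, the last display can be replaced by
$$ J(x)\int_0^t1_{\{T_{ab}\le t'\}}e^{-J(x)F(t')}dt'=\int J(x)(t'-T_{ab})^+\,Q^x(dt'). $$
Here $Q^x$ is the law of $t\wedge Y$, where $\PP[Y>t']=e^{-J(x)F(t')}$. Now write
$$ (t'-T_{ab})^+=\int_0^{t'}1_{\{T^r(0,a)\le s\}}1_{\{T^r(x,b)\le t'-s\}}\,ds, $$
sum over $a,b,x$, and take expectations. The two balls are independent, and by Lemma \ref{l:jump}.1 the restriction to them can be dropped. This gives \eqref{eq:mix} with
$$ Q_t(dt'):=M(t)^{-1}\sum_xJ(x)F(t')Q^x(dt'). $$
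Site $x$ contributes the mass $(1-e^{-J(x)F(t)})/M(t)$, so the sites discarded above also carry a small share of $Q_t$. For $t'<t$, site $x$ contributes at most $(1-e^{-J(x)F(t')})/M(t)$ to $Q_t[0,t']$. The stated properties of $Q_t$ follow from \eqref{eq:sum} and Proposition \ref{P1}.

\smallskip\noindent\emph{Concentration.} Let $\mu(t)$ and $v(t)$ be the mean and variance of $(|\pi|/t)\wedge C_0$ under $P_t$. By \eqref{eq:chi}, the truncation has no effect with high probability. If $t'-t=\sO(t^{1-\eta})$, Proposition \ref{P1} and $\varphi'(t/2)=\varphi'(t)/\gamma$ show that the ratio of the densities of $\nu_{t'}$ and $\nu_t$ tends to $1$ at $s=t/2+o(t)$. So $d_{TV}(\nu_{t'},\nu_t)\to0$, and \eqref{eq:mix} gives
$$ \mu(t)=\int\mu\,d\nu_t+o(1). $$
This also proves $\mu(t')-\mu(t)\to0$. By Lemma \ref{l:smooth}, both $\mu(s)$ and $\mu(t'-s)$ in \eqref{eq:mix} are $\mu(t)+o(1)$ in probability. The two halves are conditionally independent, so $\limsup v\le\frac12\limsup v$. Hence $|\pi|/t-\mu(t)\to0$ in probability.

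Let $\theta_*\le C_0$ be the infimum of all $\theta$ such that $\sup_{s\le t}|N(s)-\mu(t)s|\le\theta t$ with high $P_t$-probability. Each of $\pi_1,\pi_2$ has time $t/2+o(t)$ and $\mu(t)t/2+o(t)$ edges. Within each of them the deviation is at most $\theta_*t/2+o(t)$. Thus $\theta_*\le\theta_*/2$, and $\theta_*=0$.

\smallskip\noindent\emph{Lower bound on $\mu$.} For $\beta\ge2$, give a path the cost $|\pi|+T(\pi)/\beta$. Let $e^{f_j}$ be the mean number of endpoints of paths from $0$ with cost less than $j$. Then $f_1=0$. For $j\ge2$, such a path to $x\neq0$ has an edge of length at least $|x|/j$ and time less than $\beta j$. The two remaining pieces cost less than $i$ and $j-i$, for some $1\le i<j$. As in \eqref{eq:BK} and \eqref{eq:sum},
$$ f_j\le\gamma\max_{1\le i<j}(f_i+f_{j-i})+C\log\beta\,\log j, $$
with $C$ independent of $\beta$. For small $c_2>0$, the function $g(j)=j^\eta-c_2j^{\eta/2}$ is positive and concave on $[1,\infty)$. It satisfies $2\gamma g(j/2)=g(j)-c_2(2^{\eta/2}-1)j^{\eta/2}$. By induction, $f_j\le C'g(j)\log\beta$ with $C'$ independent of $\beta$.

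Take $j=\lceil3t/\beta\rceil$ and fix a large $\beta$. For large $t$, the mean number of endpoints of paths with $T(\pi)\le t$ and $|\pi|\le t/\beta$ is then at most $e^{\varphi(t)/2}=o(M(t))$. Hence $\liminf\mu\ge1/\beta$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:T1}
We drop the index $u$ from $t_u,\tau_u,\ell_u$. Step 1 represents $\Pi_K,\dots,\Pi_0$ by a branching system of weights. Step 2 finds a truncated copy of this system in the lattice. Step 3 shows that the ancestral lines run through this copy, and Step 4 adds recombination.

\subsection{Step 1: A branching system of weights}
Generation $0$ consists of the points $(\zeta_m,s_m)$, which all belong to the single block of $\cQ_0$. Their weights for a target at position $\xi$ are given by \eqref{eq:w0}. Let $0\le k<K$, $C\in\cQ_k$, $C'\in\cQ_{k+1}$ and $C'\subset C$. A member of generation $k$ that belongs to $C$ and has weight $w$ gets children that belong to $C'$. Their weights form an independent Poisson process with intensity $w\varpi$. For $k=0$ we use the weight for the position of $C'$.

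Each member of generation $K$ has an independent exponential clock whose rate is its weight. Index $i$ chooses the member belonging to $\{i\}$ whose clock rings first, at time $X_i$, together with all its ancestors.

\begin{proposition}\label{P:limit}
The partitions of $\{1,\dots,n\}$ by the chosen member in generations $K,\dots,0$ have the joint law of $\Pi_K,\dots,\Pi_0$. Moreover, $\PP[X_i>\lambda]=\exp(-\lambda^{\gamma^{K+1}})$.
\end{proposition}
\begin{proof}
We have $\int(1-e^{-\lambda v})\varpi(dv)=\lambda^\gamma$. So the total weight for a given block in generation $k$ is finite and positive, with Laplace transform $\exp(-\lambda^{\gamma^{k+1}})$. This gives the law of $X_i$.

Let $k\geq 1$, and condition on generations $0,\dots,k-1$. By superposition, the weights that belong to $C\in\cQ_k$ form a Poisson process whose intensity is a multiple of $\varpi$. After normalisation and ranking they have law $PD(\gamma,0)$, independently of the earlier generations and independently for different $C$. Their parents are independent of each other and of these weights, and are drawn in proportion to weight from the members belonging to the enclosing block of $\cQ_{k-1}$.

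The indices choose in generation $K$ in proportion to weight. Suppose that the partitions in generations $K,\dots,k+1$ are independent of generations $0,\dots,k$, and that the blocks of the last of them choose in generation $k$ independently and in proportion to weight. For $k\ge1$, the previous paragraph shows that this choice is a $\gamma$-merger inside each block of $\cQ_k$, and that the hypothesis holds with $k-1$ in place of $k$. For $k=0$, the choice follows \eqref{eq:q}.
\end{proof}

To \emph{truncate} the system with parameters $R,b_1,\dots,b_K$, keep only the points with $|\zeta_m|\le R$ and $s_m\le R$. In generation $k\ge 1$, keep only those children of kept members whose weight is at least $b_k$. The truncated system is finite. As $R\to\infty$ and $b_1,\dots,b_K\to0$, all chosen members are kept with probability tending to $1$.

\subsection{Step 2: The truncated system in the lattice}
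Choose $\delta>0$ such that the intervals $[e_k-2\delta,e_k+2\delta]$, $0\le k\le K+1$, are disjoint and, for $k\ge1$, contain no $a_{ij}$. Put $r_k:=\ell^{e_k+\delta}$. If $\sigma\sim2^{-k}t$, then $L(\sigma)=\ell^{e_k+o(1)}$. So we can fix $\eps\in(0,\frac14)$ such that, for $k\le K$, such $\sigma$ and small $u$,
\begin{equation}\label{eq:scales}
\ell^{e_{k+1}-\delta/2}\le L\big((\tfrac12-\eps)\sigma\big)\le L\big((\tfrac12+\eps)\sigma\big)\le\ell^{e_{k+1}+\delta/2}.
\end{equation}
For $1\le k\le K$ and $C\in\cQ_k$, let $x_C:=x_{\min C}$ and $D_k(C):=D(x_C,2r_k)$. The region $D_0$ is all of $\ZZ^d$. For small $u$, the regions of a given level are disjoint, $D_{k+1}(C')\subset D_k(C)$ if $C'\subset C$, and $|x_i-x_C|\le\ell^{e_k-\delta}$ for $i\in C\in\cQ_k$, $k\ge1$.

Fix $R,b_1,\dots,b_K$. A member of the lattice system consists of a site $z$, an arrival time $s$ and a route from a mutation to $z$. Generation $0$ consists of the pairs $(y,E_y)$ with $|y|\le R\ell$ and $E_y\le R\tau$.

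Let $(z,s)$ be a member of generation $k<K$ that belongs to $C$, and let $C'\subset C$ be a block of $\cQ_{k+1}$. The children of $(z,s)$ that belong to $C'$ are the heavy founders of Lemma \ref{l:gen} for
$$ \sigma=t-s,\qquad x=x_{C'},\qquad r=r_{k+1},\qquad b=b_{k+1}. $$
A child $z'$ has arrival time $s+U(z')$, and its route extends that of its parent. Finally, a member $(z,s)$ of generation $K$ that belongs to $\{i\}$ reaches $x_i$ at time $s+\widehat T(z,x_i)$, where $\widehat T$ is defined with radius $r_{K+1}$. We write this time as $t+\tau\gamma^{K+1}\log X$ and call $X$ the clock of the member.

\begin{proposition}\label{P:embed}
The lattice system, with its weights and clocks, converges in distribution to the truncated system of Step 1. The arrival times in generation $k$ are $(1-2^{-k})t+o(t)$ in probability.
\end{proposition}
\begin{proof}
The points $(y/\ell,E_y/\tau)$ of generation $0$ converge to a Poisson process of unit intensity on $\{|\zeta|\le R\}\times[0,R]$, since $u\tau\ell^d=1$. By Proposition \ref{P1}, $F(t-s\tau)\sim\kappa^{-1/\gamma}\ell^\alpha e^{-s/\gamma}$. So their weights $|y-x_i|^{-\alpha}F(t-E_y)$ converge to \eqref{eq:w0}.

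We show by induction that generations $0,\dots,k$ converge, and that the following holds in probability. The members $(z,s)$ of generation $k$ that belong to $C$ satisfy $t-s\sim2^{-k}t$, and their distances from each other and from the $x_i$, $i\in C$, are $\ell^{e_k+o(1)}$. This is clear for $k=0$.

Assume it up to generation $k$. With high probability, the balls $D(z,r_{k+1})$ around the members belonging to $C$ lie in $D_k(C)$. They are also disjoint from each other and from all balls $D(x_i,2r_{k+1})$. We stop the construction if this fails. The same statement for the earlier generations shows that
\begin{equation}\label{eq:fresh}
\text{the construction of generations $0,\dots,k$ examines no edge with both ends in a region $D_k(C)$.}
\end{equation}
The next generation uses only such edges. For $k\ge1$, replacing $x_C$ by $x_{C'}$ changes the weight of a member by a factor $1+o(1)$. By \eqref{eq:scales}, Lemma \ref{l:gen} therefore applies conditionally on generations $0,\dots,k$. Given also the edges inside the balls $D(z,r_{k+1})$, the families for different pairs $(z,C')$ depend on disjoint sets of edges and are independent. Parts 1 and 2 of the lemma now give the claim for $k+1$. The upper bound on the distances comes from the lower bound $b_{k+1}$ on the weights.

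Finally, condition on all generations and on the edges inside the balls of radius $r_{K+1}$ around the members of generation $K$ and around the $x_i$. The clocks are then independent. If $t-s\sim2^{-K}t$, then $\varphi'(t-s)\sim\gamma^{-K}/\tau$. So Proposition \ref{P1} gives
$$ F\big(t-s+\tau\gamma^{K+1}\log\lambda\big)\sim\lambda F(t-s). $$
By \eqref{eq:two} and \eqref{eq:L1}, the conditional probability that a member of limiting weight $w$ has $X>\lambda$ tends to $e^{-\lambda w}$ in probability.
\end{proof}

\subsection{Step 3: The ancestral lines follow the system}
\begin{proposition}\label{P:follow}
Let $\theta>0$. There are arbitrarily large $R$ and arbitrarily small $b_1,\dots,b_K$ such that the following holds for small $u$ with probability at least $1-\theta$. For every $i$, the ancestral line of $x_i$ is the route of the member of generation $K$ that reaches $x_i$ first, followed by the minimiser in $\widehat T$.
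\end{proposition}
\begin{proof}
It suffices to treat one index $i$. The time $A(x_i)$ is at most the time at which any member reaches $x_i$. By Propositions \ref{P:limit} and \ref{P:embed}, we can fix $a>0$ such that $A(x_i)\le t^+:=t+a\tau$ with probability close to $1$, whenever $R$ is large, the $b_k$ are small, and then $u$ is small. We work on this event.

Let $\mathcal A_k$ be the event that the line of $x_i$ starts with the route of a member of generation $k$ belonging to the block $C\ni i$, and stays in $D_k(C)$ afterwards. If $\mathcal A_0$ fails, the origin $y$ has $E_y>R\tau$ or $|y|>R\ell$. By Lemma \ref{l:jump}.3 and Proposition \ref{P1}, for $R>2|\xi_i|$ the probability of this is at most
$$ u\int_{R\tau}^{t^+}M(t^+-s)\,ds+Cu(R\ell)^{d-\alpha}\int_0^{R\tau}F(t^+-s)\,ds+o(1)\le e^{a-R}+C_aR^{d-\alpha}+o(1). $$
Fix $R$ such that this is small.

Assume that $b_1,\dots,b_k$ have been chosen, and condition on generations $0,\dots,k$. Their size and total weight are tight. Let $(z,s)$ be a member of generation $k$ that belongs to $C\ni i$. By \eqref{eq:fresh}, \eqref{eq:scales} and Lemma \ref{l:jump}.2, with high probability every path from $z$ to $x_i$ inside $D_k(C)$ of time at most $t^+-s$ is $(\frac{1-\eps}2,r_{k+1},t^+-s)$-regular. So on $\mathcal A_k$, with high probability, the rest of the ancestral line is a regular path $\pi_1e\pi_2$.

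Let $k<K$, and let $C'\in\cQ_{k+1}$ contain $i$. Then $\pi_2\subset D_{k+1}(C')$. Let $z'$ be the first vertex of $\pi_2$. Since $\pi_1e$ is a geodesic, it is the minimiser in $U(z')$. Regularity gives $|U(z')-(t-s)/2|\le\eps(t-s)$, so $z'$ is a founder. If it is heavy, then $\mathcal A_{k+1}$ holds. By Lemma \ref{l:gen}.4, the conditional probability that it is light is at most $o(1)$ plus $C_ab_{k+1}^{1-\gamma}$ times the total weight of generation $k$. We make this small by the choice of $b_{k+1}$.

For $k=K$, the regular geodesic from $z$ to $x_i$ is the minimiser in $\widehat T(z,x_i)$. No other member can reach $x_i$ before time $A(x_i)$. This completes the proof.
\end{proof}

\subsection{Step 4: Recombination marks}
Let $N^i(s)$ be the number of colonisations on the ancestral line of $x_i$ up to time $s$.

\begin{proposition}\label{P:marks}
In probability, $A(x_i)/t\to1$ and $\sup_{s\le A(x_i)}|N^i(s)-\mu(t)s|/t\to0$. In particular, $N_u\sim\mu(t)t\asymp t$.
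\end{proposition}
\begin{proof}
By Steps 2 and 3, $(A(x_i)-t)/\tau$ is tight, and so is $E_y/\tau$ for the origin $y$ of $x_i$. Fix $a,R,\theta>0$ and put $t^+=t+a\tau$. Let $\mathcal B_{t'}$ be the set of paths with $\sup_{s\le t'}|N(s)-\mu(t')s|>\theta t'$. The mutation times are independent of the edge times. So the probability that some $y$ has $E_y\le R\tau$ and $T(y,x_i)\le t^+-E_y$, and has a geodesic to $x_i$ in $\mathcal B_{t^+-E_y}$, is at most
$$ u\int_0^{R\tau}M(t^+-s)\,P_{t^+-s}[\mathcal B_{t^+-s}]\,ds. $$
This tends to $0$ by Lemma \ref{l:clock}. The same lemma gives $\mu(t^+-s)-\mu(t)\to0$ uniformly in $s\le R\tau$.
\end{proof}

\subsection{Conclusion}
We let first $u\to0$ and then remove the truncation. Propositions \ref{P:limit}--\ref{P:follow} show that $(A(x_i)-t)/\tau$ converges to $\gamma^{K+1}\log X_i$. This variable exceeds $a$ with probability $\exp(-e^a)$. Together with Proposition \ref{P:marks}, this proves part 1 of the theorem.

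The same propositions show that the partitions of the sample by the members visited in generations $K,\dots,0$ converge jointly to $\Pi_K,\dots,\Pi_0$. The last of them is $\widetilde\Xi$. Suppose that the lines of $x_i$ and $x_j$ visit the same member $(z,s)$ in generation $k$, but different members in generation $k+1$. In a forest, the common vertices of two lines form an initial segment of both. By Lemma \ref{l:gen}.3, this segment ends by time $s+o(t)$. Hence $1-S_{ij}/t=2^{-k}+o(1)$ in probability. This proves the convergence of the coalescence times.

The lines of the sample form a forest with at most $2n$ branches. By Proposition \ref{P:marks}, a branch of duration $ht+o(t)$ has $(h+o(1))N_u$ edges. Given the forest, the branches are free of marks independently, with probabilities $(1-p)^{(h+o(1))N_u}\to e^{-\rho h}$. This is the marking rule that defines $\Upsilon$, and part 2 follows.\qed

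\subsection{Lighter tails}\label{sub:light}
\begin{proof}[Proof of Proposition \ref{P:light}]
For $2d<\alpha<2d+1$, \citet{CD} proved that $\log T(0,x)/\log|x|\to\beta$ and $\log\operatorname{diam}B_0(s)/\log s\to1/\beta$ in probability. We need only the upper bounds. They extend to $\alpha\ge2d+1$, by using a nearest-neighbour path for the first and by comparison with exponents just below $2d+1$ for the second.

Fix a small $\eps>0$ and put $s_*=\ell^{\beta+2\eps}$. With high probability, some site at distance between $\ell$ and $2\ell$ from $x_i$ has $E_y\le\ell^{\beta+\eps}$. The mutation times are independent of the edge times, so $A(x_i)\le s_*/2$ with high probability. Also with high probability, $B_{x_i}(s_*)$ has diameter at most $\ell^{1+C\eps}$. If $a>1$, the two origins therefore differ.

Let $a<1$. With high probability, $g:=T(x_1,x_2)\le\ell^{a\beta+\eps}$. If the origins differ, the origin $y$ of $x_2$ satisfies $E_y+T(y,x_1)\le A(x_1)+2g$. So there are two sites whose arrival times $E_y+T(y,x_1)$ are at most $s_*$ and differ by at most $2g$. Given the edge times, the mean number of such pairs is at most
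$$ 4u^2|B_{x_1}(s_*)|^2s_*g\le\ell^{-(1-a)\beta+C\eps}, $$
which tends to $0$ for small $\eps$.
\end{proof}

\end{document}
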